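\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hd}[2]{d_{\mathtt{HAM}}(#1,#2)}
\newcommand{\MM}{\mathtt{MisMatch}_{\mathtt{Reg}}}
\newcommand{\MinMM}{\mathtt{MinMisMatch}_{\mathtt{Reg}}}
\newcommand{\OV}{\mathtt{OV}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\problembox}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{lX}\hline
\multicolumn{2}{l}{#1}\\ \textbf{Input:} & #2\\ \textbf{Question:} & #3\\ \hline
\end{tabularx}\par\medskip}

\title{Matching Regular Patterns under Hamming Distance\\ by Counting Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

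\begin{document}
\maketitle

\begin{abstract}
A regular pattern is a string of terminal letters and pairwise distinct variables. Gawrychowski, Manea, and Siemer proved that $O(n\Delta)$ time suffices to decide whether the variables can be replaced by words so that the result has at most $\Delta$ mismatches with a given word of length $n$. They also gave a matching lower bound under the Orthogonal Vectors conjecture. We give short proofs of both parts. For the upper bound, we repeat the greedy algorithm for exact matching, and let each run skip the mismatches at which earlier runs stopped. One counting argument shows that the number of failed runs is exactly the distance. For the lower bound, we use a text in which adjacent letters always differ, so that a single observation handles all misplaced gadgets.
\end{abstract}

\section{Introduction}

A \emph{pattern} is a string in which \emph{variables} may appear between ordinary \emph{terminal letters}. Replacing each variable by a word turns the pattern into a word. For instance, $x\,\mathtt{ab}\,y\,\mathtt{b}$ becomes $\mathtt{baabb}$ under $x\to\mathtt{ba}$ and $y\to\varepsilon$. It is NP-complete to decide whether a given word arises in this way from a given pattern~\cite{Ang80}, but many restricted classes of patterns are tractable~\cite{FMMS20}. The most basic is the class $\mathtt{Reg}$ of \emph{regular} patterns, where no variable is repeated. These are matched greedily, by placing each terminal factor as far to the left as possible.

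Gawrychowski, Manea, and Siemer~\cite{GMS21} introduced the version of the problem that allows up to $\Delta$ mismatches. Their main theorem determines its complexity for regular patterns: on words of length $n$ it is solvable in $O(n\Delta)$ time, and a polynomially faster algorithm would refute the Orthogonal Vectors conjecture. Their algorithm fills a table of shortest suffixes using a queue of mismatch budgets, and its analysis is amortised.

The closest later work is~\cite{GMS22}, where the same authors obtain $O(n\Delta)$ time for edit distance by extending the diagonal method of Landau and Vishkin~\cite{LV89}. Leaving out insertions and deletions there gives a second proof for Hamming distance, the simplest earlier one that we know. It follows furthest-reaching points on the diagonals of a dynamic programming matrix. Variables make these diagonals non-monotone, and the proof reroutes optimal paths through the furthest-reaching points, distinguishing how a path enters a diagonal.

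\medskip\noindent\textbf{Our Contribution.}
We reprove the upper bound (Theorem~\ref{thm:upper}) and the lower bound (Theorem~\ref{thm:lower}) in full. Table~\ref{tab} compares the arguments. The only result we import is the standard data structure for longest common prefixes, on which both earlier proofs also rely. The results of~\cite{GMS21} on repeated variables are not considered here.

For the upper bound, we store the obvious dynamic programming table \emph{in unary}: each entry is the number of tokens lying to the left of some position. The recurrence for the table is a minimum of two terms. Each term bounds the number of tokens for an immediate reason, and if the first bound is not tight, then the second is. This is the whole correctness proof, and it never inspects an optimal alignment. The algorithm needs no threshold, so it also solves the minimisation problem, without the doubling search of~\cite{GMS21}.

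\begin{table}[ht]
\centering\footnotesize
\caption{The proofs for regular patterns.}\label{tab}
\smallskip
\begin{tabular}{|l|l|l|l|}
\hline
 & \cite{GMS21} & \cite{GMS22} (edit distance) & This paper\\ \hline
Object & shortest suffixes and a queue & furthest-reaching points & tokens\\
Correctness & invariants of the queue & rerouting of optimal paths & one counting lemma\\
Time analysis & amortised & direct & direct\\
Reduction & 6 letters, 6 alignment cases & cited from the literature & 4 letters, 2 cases\\ \hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. Jumping between mismatches by common-prefix queries is the kangaroo method~\cite{GG86,LV89}. Up to indexing, our update rule~\eqref{eq:token} is the rule of~\cite{GMS22} without its two terms for insertions and deletions; what we add is a different reading of it, and the proof that this reading allows. Encoding shortest-path lengths by particles or queues is familiar in directed first-passage percolation~\cite{Sep98,Mar09,RVV26}, and Lemma~\ref{lem:count} is a deterministic statement of that kind. Our reduction keeps the plan of~\cite{GMS21}, in which a vector costs $d$ at an orthogonal partner and $d+1$ at a fallback location. Padding the text with fallback locations goes back to~\cite{BI18}. The simplification comes from the choice of gadgets.

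Section~\ref{sec:prel} fixes the setting, and Section~\ref{sec:reg} contains the two proofs.

\medskip\noindent\textbf{Future Work.}
We do not know whether the counting argument extends to edit distance. It would also be interesting to have an equally short proof that avoids common-prefix queries, even for patterns with two variables.

\section{Preliminaries}\label{sec:prel}

We write $[i:j]=\{i,\dots,j\}$ and $w[i:j]=w[i]\cdots w[j]$. For words $v,w$ of equal length, $\hd{v}{w}$ is the number of positions where they differ. A \emph{substitution} $h$ maps variables to possibly empty terminal words and fixes all terminals. For a pattern $\alpha$, let $\hd{\alpha}{w}$ be the minimum of $\hd{h(\alpha)}{w}$ over all $h$ with $|h(\alpha)|=|w|$, or $\infty$ if there is no such $h$.

\problembox{Decision problem: $\MM$}{A regular pattern $\alpha$, a word $w$, and an integer $\Delta\ge0$.}{Does $\hd{\alpha}{w}\le\Delta$ hold?}
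\problembox{Minimisation problem: $\MinMM$}{A regular pattern $\alpha$ and a word $w$.}{What is the value $\Phi=\hd{\alpha}{w}$?}

The model is that of~\cite{GMS21}: a RAM with words of logarithmic size, $|\alpha|\le|w|=n$, and terminals from $[1:\sigma]$ with $\sigma\le n$. As usual, $O(n\Delta)$ means $O(n)$ when $\Delta=0$.

A pattern without variables is compared with $w$ directly. In any other pattern, the terminals before the first variable and after the last one always face the same letters of $w$. We count their mismatches, delete them together with those letters, and adjust $\Delta$ and the answer accordingly. We also merge adjacent variables. After these $O(n)$ steps we may assume that
\[
\alpha=x_0\,u_1\,x_1\cdots u_M\,x_M,\qquad\text{with nonempty terminal words }u_1,\dots,u_M .
\]

The following fact is obtained from a suffix array with its LCP array and a range-minimum structure.

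\begin{fact}[\cite{KSB06,BF00}]\label{fact:lcp}
Two words $u,w$ over $[1:\sigma]$ can be preprocessed in $O(|u|+|w|+\sigma)$ time so that, given a suffix of $u$ and a suffix of $w$, the length of their longest common prefix is found in $O(1)$ time.
\end{fact}

\section{Regular Patterns with Mismatches}\label{sec:reg}

Let $u=u_1\cdots u_M$, $t=|u|$, $S=n-t$, and $e_\ell=|u_1\cdots u_\ell|$. \emph{Block} $\ell$ is the interval $[e_{\ell-1}+1:e_\ell]$ of positions of $u$. For a \emph{shift} $s\in[0:S]$, a position $r\in[1:t]$ is an \emph{$s$-mismatch} if $u[r]\ne w[r+s]$. Let $H(\ell,s)$ be the number of $s$-mismatches in block $\ell$.

A substitution $h$ with $|h(\alpha)|=n$ shifts block $\ell$ by $s_\ell=|h(x_0\cdots x_{\ell-1})|$, so $0\le s_1\le\dots\le s_M\le S$. Every such sequence of shifts is possible. The variables need not cause any mismatch, since each occurs once and can copy the factor of $w$ that it faces. Hence $\Phi=D(M,S)$, where
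\[
D(\ell,s)=\min\{H(1,s_1)+\dots+H(\ell,s_\ell)\mid 0\le s_1\le\dots\le s_\ell\le s\}.
\]
Here $D(0,s)=0$, and $D(\ell,-1)=\infty$ for $\ell\ge1$. Since either $s_\ell<s$ or $s_\ell=s$, the other entries are determined by
\begin{equation}\label{eq:dp}
D(\ell,s)=\min\{D(\ell,s-1),\ D(\ell-1,s)+H(\ell,s)\}.
\end{equation}

\subsection{One algorithm for $\MM$ and $\MinMM$}

We use two operations on positions, with $t+1$ serving as an exit.
\begin{itemize}
\item $\first(r)$ is the first position of the block containing $r$, and $\first(t+1)=t+1$.
\item $\nxt_s(q)$ is the least $s$-mismatch that is at least $q$, or $t+1$ if there is none.
\end{itemize}
After $O(n)$ preprocessing, both take constant time. We tabulate $\first$. For $q\le t$, the value $\nxt_s(q)$ is $q$ plus the length of the longest common prefix of $u[q:t]$ and $w[q+s:n]$, so Fact~\ref{fact:lcp} applies.

Think of the greedy algorithm for exact matching as a token that starts at position $1$ of $u$. For each shift in turn, it returns to the beginning of its current block and advances to the first mismatch. We send tokens $j=1,2,\dots$ one after another, and require each to advance beyond the place where its predecessor stopped at the same shift. Thus the position of token $j$ at shift $s\in[0:S]$ is
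\begin{equation}\label{eq:token}
p_j(s)=\nxt_s\bigl(\max\{\first(p_j(s-1)),\ p_{j-1}(s)+1\}\bigr),
\end{equation}
where $p_j(-1)=1$ and $p_0(s)=0$. The two terms of the maximum give two properties.
\begin{itemize}
\item[(A)] A token never moves to an earlier block: $p_j(s)\ge\first(p_j(s-1))$.
\item[(B)] For $s\ge0$, the sequence $p_1(s),p_2(s),\dots$ increases strictly until it reaches $t+1$, and then stays there. In particular, $p_j(s)$ is non-decreasing in $j$, which also holds for $s=-1$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $C(\ell,s)=|\{j\ge1\mid p_j(s)\le e_\ell\}|$ be the number of tokens in the first $\ell$ blocks at shift $s$. Then $C(\ell,s)=D(\ell,s)$ for all $\ell\in[0:M]$ and $s\in[-1:S]$.
\end{lemma}

\begin{proof}
We have $C(0,s)=0$, and $C(\ell,-1)=\infty$ for $\ell\ge1$. So it suffices to show that $C$ satisfies~\eqref{eq:dp}. For $\ell\ge1$ and $s\ge0$,
\[
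C(\ell,s)\le C(\ell,s-1)\qquad\text{and}\qquad C(\ell,s)\le C(\ell-1,s)+H(\ell,s).
\]
The first inequality holds by (A). The second holds because, by (B), the tokens in block $\ell$ occupy distinct $s$-mismatches.

Suppose the first inequality is strict. Then some token $j$ has crossed block $\ell$, that is, $p_j(s-1)\le e_\ell<p_j(s)$. Take any $s$-mismatch $r$ in block $\ell$, and let $i\le j$ be the first token with $p_i(s)\ge r$. By this choice, $p_{i-1}(s)+1\le r$. By (B), $p_i(s-1)\le p_j(s-1)\le e_\ell$, so $\first(p_i(s-1))\le r$ as well. Now~\eqref{eq:token} gives $p_i(s)=r$. Thus every $s$-mismatch in block $\ell$ is occupied, and the second inequality is an equality.
\end{proof}

The upper bound follows by counting the tokens that fail to exit.

\begin{theorem}\label{thm:upper}
There is an $O(n\Phi)$-time algorithm for $\MinMM$, where $\Phi=\hd{\alpha}{w}$. There is an $O(n\Delta)$-time algorithm for $\MM$, which also returns $\Phi$ whenever $\Phi\le\Delta$.
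\end{theorem}

\begin{proof}
Start with an array $P[0:S]$ of zeros, and perform the following pass for $j=1,2,\dots$
\begin{enumerate}
\item Set $r\gets1$.
\item For $s=0,\dots,S$, set $r\gets\nxt_s(\max\{\first(r),P[s]+1\})$ and then $P[s]\gets r$.
\item If $r=t+1$, return $j-1$.
\end{enumerate}
Pass $j$ evaluates~\eqref{eq:token} for token $j$ and ends with $r=p_j(S)$. By Lemma~\ref{lem:count}, exactly $D(M,S)=\Phi$ tokens have $p_j(S)\le t$, and by (B) these are the first $\Phi$ tokens. So the algorithm stops in pass $\Phi+1$ and returns $\Phi$. For $\MM$, we reject if it has not stopped after $\Delta+1$ passes. Each pass takes $O(S+1)\subseteq O(n)$ time.
\end{proof}

\begin{example}
Let $\alpha=x_0\,\mathtt{abb}\,x_1\,\mathtt{aa}\,x_2$ and $w=\mathtt{aabbbbab}$. The blocks are $[1:3]$ and $[4:5]$, and the exit is $6$.
\[
\begin{array}{l|cccc}
\text{shift }s&0&1&2&3\\ \hline
s\text{-mismatches}&2,4,5&4,5&1,4&1,5\\
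p_1(s)&2&4&4&5\\
p_2(s)&4&5&6&6
\end{array}
\]
Only the first token fails to exit, so $\Phi=1$. The shifts $s_1=1$ and $s_2=2$ attain this value.
\end{example}

\subsection{A lower bound for $\MM$ and $\MinMM$}

We reduce from the following problem.

\problembox{Orthogonal Vectors: $\OV$}{Vectors $a_1,\dots,a_N$ and $b_1,\dots,b_N$ in $\{0,1\}^d$.}{Is the inner product $a_i\cdot b_j$ zero for some $i$ and $j$?}

The $\OV$ conjecture, in the form used in~\cite{GMS21}, asserts that there are no constants $\epsilon>0$ and $c$ for which $\OV$ has an $O(N^{2-\epsilon}d^c)$-time algorithm. Since several hypotheses of fine-grained complexity were refuted in 2026 (see, e.g.,~\cite{AV26}), we state the bound as an implication that holds whatever the status of this conjecture.

\begin{theorem}\label{thm:lower}
Suppose that $\MM$ over four terminal letters is solvable in $O(|w|^f\Delta^g)$ time or in $O(|w|^f|\alpha|^g)$ time, where $f+g=2-\epsilon$ and $\epsilon>0$. Then $\OV$ is solvable in $O(Nd+(Nd)^{2-\epsilon})$ time, and the $\OV$ conjecture fails.
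\end{theorem}

\begin{proof}
The terminals are $\mathtt0,\mathtt1,\mathtt2$, and $\#$.

\smallskip\noindent\textbf{Coordinate gadgets.}
Let $A'(0)=\mathtt{01}$, $A'(1)=\mathtt{02}$, $B'(0)=\mathtt{00}$, and $B'(1)=\mathtt{11}$. Then $\hd{A'(y)}{B'(z)}=1+yz$ for all bits $y,z$.

\smallskip\noindent\textbf{Vector gadgets.}
Let $A(a)=\#A'(a[1])\cdots A'(a[d])$ and $B(b)=\#B'(b[1])\cdots B'(b[d])$. Both have length $2d+1$, and $\hd{A(a)}{B(b)}=d+a\cdot b$.

\smallskip\noindent\textbf{The instance.}
With $Z=(\mathtt{01})^{N(d+1)}$, put
\[
w=Z\,A(a_1)\cdots A(a_N)\,Z,\qquad
\alpha=x_0\,B(b_1)\,x_1\cdots B(b_N)\,x_N,\qquad
\Delta=N(d+1)-1 .
\]
This takes $O(Nd)$ time. We have $\Delta\le|\alpha|\le|w|$, and all three are in $\Theta(Nd)$.

\smallskip\noindent\textbf{Correctness.}
Adjacent letters of $w$ always differ, whereas each $B'(z)$ consists of two equal letters. So each $B'(z)$ causes a mismatch wherever it is placed. Now compare $B(b)$ with a factor $v$ of $w$ of length $2d+1$.
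\begin{itemize}
\item If $v$ begins with $\#$, then $v=A(a_i)$ for some $i$, and there are $d+a_i\cdot b$ mismatches.
\item Otherwise the first letter is a mismatch too, so there are at least $d+1$. There are exactly $d+1$ if $v$ lies in a copy of $Z$, where every adjacent pair is $\mathtt{01}$ or $\mathtt{10}$.
\end{itemize}
If there is no orthogonal pair, every block therefore costs at least $d+1$, and $\hd{\alpha}{w}>\Delta$. If $a_i\cdot b_j=0$, place $B(b_j)$ on $A(a_i)$, the earlier blocks in the first copy of $Z$, and the later blocks in the second. They fit because $|Z|\ge N(2d+1)$, and the total cost is $d+(N-1)(d+1)=\Delta$.

Thus one call to the assumed algorithm, taking $O((Nd)^{f+g})$ time, decides the $\OV$ instance.
\end{proof}

\begin{remark}
In these instances each block costs at least $d$, and all blocks fit in one copy of $Z$, so $Nd\le\Phi\le N(d+1)$. Hence Theorem~\ref{thm:lower} also holds for $\MinMM$, with $\Phi$ in place of $\Delta$.
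\end{remark}

\end{document}
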